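\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{exmp}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\UU}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Km}{A^{[[n]]}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}

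\title{On the Equivariant Elliptic Genus of Generalised Kummer Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nieper-Wi\ss kirchen expressed the elliptic genus of the generalised Kummer variety $\Km$ by a Hecke operator. We determine this genus as a virtual representation of the whole group of natural automorphisms. If $g$ is a group automorphism $h$ of the torus $A$ followed by the translation by $x\in A[n]$, then
\[
 \Ell(\Km,g)=\varphi^{-1}\sum_{\chi\circ h=\chi}\chi(x)\,[p^n]\,
 \frac{\exp(\delta G_{\ord\chi})-1}{\delta}.
\]
Here $\chi$ runs over characters of $A[n]$, $\delta$ is the holomorphic Lefschetz number of $h$, and $\varphi$ and $G_m$ are explicit series in the eigenvalues of $h$. The automorphism need not be symplectic or of finite order. On an arbitrary manifold of Kummer type we obtain the elliptic genus with values in any line bundle, and that of every symplectic automorphism of finite order whose invariant lattice is indefinite.
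\end{abstract}

\maketitle

\section{Introduction}

The elliptic genus of a compact complex manifold $X$ is the Euler characteristic of a graded bundle built from the tangent bundle alone. Every automorphism $g$ of $X$ acts on the cohomology of this bundle. Its trace $\Ell(X,g)$, the equivariant or twining elliptic genus, refines both the topological and the holomorphic Lefschetz number of $g$. It has been studied, for example, for fourfolds of $K3^{[2]}$ type \cite{HM} and for sigma models on tori \cite{Vol}.

For the generalised Kummer variety $\Km$ of dimension $2(n-1)$ the value at $g=1$ is known. Using the product formula of Dijkgraaf, Moore, Verlinde and Verlinde \cite{DMVV}, proved by Borisov and Libgober \cite{BL}, Nieper-Wi\ss kirchen \cite{NW} showed that
\begin{equation}\label{eq:NW}
 \Ell(\Km)=n^4\psi^{-2}\cdot\bigl(\psi^2|_{-2}V(n)\bigr).
\end{equation}
This extends the formula of G\"ottsche and Soergel \cite{GS} for the $\chi_y$-genus. For $g\neq1$ the closest result we know is due to Boissi\`ere, Nieper-Wi\ss kirchen and Sarti \cite{BNS}. It concerns topological Lefschetz numbers, that is, the specialisation $y=1$.

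Our main result, Theorem~\ref{thm:main}, computes $\Ell(\Km,g)$ for every complex torus $A$ of dimension two and every natural automorphism $g$. Formula \eqref{eq:NW} is the case $g=1$. In general the Hecke lift gets exponentiated, and it survives in linear form when the holomorphic Lefschetz number on $A$ vanishes. A formula of the same shape gives the elliptic genus with values in any line bundle on any manifold of Kummer type (Theorem~\ref{thm:line}). This is the Kummer counterpart of G\"ottsche's formula for $K3^{[n]}$ \cite{Got}. In the last section we extend the main theorem to the symplectic automorphisms of finite order of all manifolds of Kummer type, apart from those that deform only along a twistor line. These rigid automorphisms, and non-symplectic ones that do not deform to natural ones, are not covered.

The method of \cite{NW} passes through the cobordism class of the Hilbert scheme of an auxiliary surface, where the automorphisms of $A$ are no longer visible. We compute instead the direct image of the elliptic bundle on the symmetric product of $A$, in equivariant K-theory. The input is Waelder's formula for the affine plane \cite{Wae}. That such direct images have an exponential structure is the idea of Okounkov's factorisation lemma \cite[Lemma 5.3.4]{Oko}, of which Rennemo \cite{Ren} has given a detailed proof. We need a variant that identifies the exponent and is compatible with arbitrary automorphisms of $A$, and we prove it from scratch. The final summation over partitions and characters follows the pattern of \cite{GS} and \cite{BNS}.

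As for notation, $[p^n]$ extracts the coefficient of $p^n$, and $(\exp(cG)-1)/c$ always means $\sum_{k\ge1}c^{k-1}G^k/k!$, also when $c=0$. Automorphisms act on sections by push-forward.

\section{Equivariant elliptic genera}

\subsection{The elliptic genus of an automorphism}

For a vector bundle $E$ of rank $r$ put
\[
 \cE(E):=y^{-r/2}\bigotimes_{k\ge1}\Bigl(\ext_{-yq^{k-1}}E^*\otimes\ext_{-y^{-1}q^k}E\otimes\Sym_{q^k}E^*\otimes\Sym_{q^k}E\Bigr).
\]
We regard $\cE(E)$ as a bundle of super vector spaces, graded by the exponents of $y$ and $q$, in which $\ext^i$ has parity $i$. The coefficient of each power of $q$ has finite rank. Tensor products and symmetric powers of super objects are formed with the Koszul sign rule. Then the isomorphism $\cE(E\oplus E')\cong\cE(E)\otimes\cE(E')$ is compatible with exchanging $E$ and $E'$. Cohomological degree counts towards parity. All traces and characters are supertraces, weighted by the grading variables.

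\begin{defn}
Let $X$ be a compact complex manifold, $g$ an automorphism and $L$ a line bundle. We set
\[
 \Ell(X,g):=\tr\bigl(g\mid H^*(X,\cE(\cT_X))\bigr),\qquad
 \Ell(X;L):=\chi\bigl(X,\cE(\cT_X)\otimes L\bigr).
\]
\end{defn}

For $g$ of finite order, $\Ell(X,g)$ is constant under deformations of the pair $(X,g)$, because the Euler characteristics of the eigenspaces are.

Let $\alpha_1,\alpha_2$ denote the eigenvalues of an element of $\GL_2$ on the linear functions on $\C^2$. The character of $\cE(\C^2)$ is
\begin{equation}
 \varphi:=y^{-1}\prod_{j=1}^2\prod_{k\ge1}
 \frac{(1-yq^{k-1}\alpha_j)(1-y^{-1}q^k\alpha_j^{-1})}{(1-q^k\alpha_j)(1-q^k\alpha_j^{-1})}.
\end{equation}
For all values $\alpha_j\in\C^*$ it is invertible in $\C(y)[[q]]$. At $\alpha_1=\alpha_2=1$ it is the weak Jacobi form $\psi^2$ of weight $-2$ and index $1$ that occurs in \eqref{eq:NW}. With two further variables $\beta_1,\beta_2$ we put
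\[
 \delta:=(1-\beta_1)(1-\beta_2).
\]

\begin{exmp}\label{ex:torus}
Let $g$ be a biholomorphic self-map of a two-dimensional complex torus $A$, with eigenvalues $\alpha_1,\alpha_2$ on $H^0(A,\Omega^1_A)$. Its eigenvalues on $H^1(A,\cO_A)$ are $\beta_j=\bar\alpha_j$. Since $\cT_A$ is trivial, $\Ell(A,g)=\delta\varphi$.
\end{exmp}

We need two operators on series. The operator $\Psi_a$ raises all the variables $\alpha_j,\beta_j,y,q,p$ to the $a$-th power, and $\UU_b\sum_jc_jq^j:=\sum_jc_{bj}q^j$. In these terms the Hecke operator of \cite{EZ} is
\begin{equation}\label{eq:hecke}
 \psi^2|_{-2}V(n)=\sum_{ab=n}a^{-3}\,\Psi_a\UU_b\psi^2 .
\end{equation}
If a graded super representation $M$ lives in positive $p$-degree and has character $f$, then $\Sym M$ has character
\begin{equation}\label{eq:sym}
 \exp\sum_{a\ge1}\frac{\Psi_af}{a}.
\end{equation}

\subsection{The Hilbert schemes of points in the plane}

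For a complex surface $X$ let $\rho:X^{[n]}\to X^{(n)}$ be the Hilbert--Chow morphism from the Hilbert scheme (or Douady space) of $n$ points to the symmetric product. Let $\Ell((\C^2)^{[n]})$ be the $\GL_2$-character of the algebraic cohomology $H^*((\C^2)^{[n]},\cE(\cT))$. Its coefficients are Laurent expansions of rational functions of $\alpha_1,\alpha_2$, given by the localisation formula. The following product formula, written here in exponential form, was conjectured by Li, Liu and Zhou \cite{LLZ}.

\begin{thm}[Waelder]\label{thm:waelder}
We have
\[
 \sum_{n\ge0}\Ell\bigl((\C^2)^{[n]}\bigr)p^n
 =\exp\sum_{a,b\ge1}\frac{p^{ab}}a\,\Psi_a\!\left(\frac{\UU_b\varphi}{(1-\alpha_1)(1-\alpha_2)}\right).
\]
\end{thm}

\begin{proof}
See \cite[Theorem 12]{Wae}.
\end{proof}

\section{Natural sheaves on symmetric products}

\subsection{Definition of natural sheaves}

A \emph{flat surface} is a two-dimensional complex manifold, not necessarily connected, with an atlas whose transition maps are locally affine. Open subsets of $\C^2$ and complex tori are examples. A map between flat surfaces is \emph{affine} if it is locally affine in the charts. Every biholomorphic self-map of a torus is affine.

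\begin{defn}
A \emph{natural sheaf} $\cF$ of degree $n$ consists of the following data.
\begin{enumerate}
\item For every flat surface $X$, a coherent analytic sheaf $\cF_X$ on $X^{(n)}$.
\item For every holomorphic family $f:B\times X\to Y$ of affine open embeddings, parametrised by a complex manifold $B$, an isomorphism $\theta_f:\mathrm{pr}^*\cF_X\to(f^{(n)})^*\cF_Y$ on $B\times X^{(n)}$.
\end{enumerate}
The $\theta_f$ are required to be compatible with identities, composition and change of $B$. Morphisms of natural sheaves are required to commute with the $\theta_f$.
\end{defn}

The maps $f^{(n)}:B\times X^{(n)}\to Y^{(n)}$ are flat, so natural sheaves form an abelian category. We denote its Grothendieck group by $\mathcal K_n$. The affine automorphisms of $X$ act on $\cF_X$.

\begin{exmp}
Every graded piece of $\cF_n:=\bigoplus_iR^i\rho_*\cE(\cT_{X^{[n]}})$ is a natural sheaf.
\end{exmp}

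\begin{exmp}
Let $\lambda=(\lambda_1,\dots,\lambda_k)$ be a partition of $n$. Let $\fS_\lambda\subset\fS_k$ be the group of permutations that exchange only equal parts, and put $\Gamma_\lambda:=\GL_2^k\rtimes\fS_\lambda$. Consider the finite map
\[
 \nu_\lambda:X^k\to X^{(n)},\qquad (x_i)\mapsto\textstyle\sum_i\lambda_i[x_i].
\]
A rational representation $W$ of $\Gamma_\lambda$ and the bundle of $k$-tuples of tangent frames define an $\fS_\lambda$-equivariant vector bundle $W_X$ on $X^k$. Then
\[
 \cN(\lambda,W)_X:=(\nu_{\lambda*}W_X)^{\fS_\lambda}
\]
is a natural sheaf, which depends exactly on $W$.
\end{exmp}

Let $X^k_\circ\subset X^k$ be the set of tuples of distinct points. Its image $\Sigma_\lambda$ under $\nu_\lambda$ is the smooth stratum of cycles \emph{of type $\lambda$}, and $X^k_\circ\to\Sigma_\lambda$ is an unramified Galois covering with group $\fS_\lambda$. The rest of the closure of $\Sigma_\lambda$ consists of strata with fewer than $k$ parts. Any two cycles of the same type, on any two flat surfaces, are identified by an affine isomorphism between neighbourhoods of their supports. In particular the support of a natural sheaf is a union of strata, and the set of their types does not depend on $X$.

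\subsection{Local characters}

Fix a cycle $z=\sum\lambda_i[z_i]$ of type $\lambda$ on $\C^2$, with maximal ideal $\fm$. The group $\Gamma_\lambda$ acts by germs of affine maps on a neighbourhood of $\{z_1,\dots,z_k\}$, permuting the $z_i$. Hence it acts on the stalk $\cF_z$ of a natural sheaf. The action on each $\cF_z/\fm^j\cF_z$ is holomorphic, and therefore rational.

The central subgroup of scalars defines a grading, normalised so that linear functions have degree one. As $\fm/\fm^2$ has positive degrees, the completion of $\cF_z$ is a product of finite-dimensional pieces $\widehat\cF_{z,j}$ of degree $j$, which vanish for $j\ll0$.

\begin{defn}
The \emph{local character} of $\cF$ of type $\lambda$ is the function
\[
 c_\lambda(\cF):\Gamma_\lambda\to\C((t)),\qquad
 \gamma\mapsto\sum_jt^j\tr(\gamma\mid\widehat\cF_{z,j}).
\]
\end{defn}

Completion and passage to a graded piece are exact, so $c_\lambda$ is defined on $\mathcal K_n$.

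\begin{prop}\label{prop:local}
The group $\mathcal K_n$ is generated by the classes of the sheaves $\cN(\lambda,W)$. An element of $\mathcal K_n$ whose local characters all vanish is zero.
\end{prop}

\begin{proof}
Let $\cF\ne0$, and let $k$ be the largest number of parts of a type in its support. If $\lambda$ has $k$ parts, then near $\Sigma_\lambda$ the sheaf $\cF$ is supported on $\Sigma_\lambda$. So it is killed there by a power of the ideal $I$ of $\Sigma_\lambda$. Let $\ell_\lambda(\cF)$ be the sum over $j$ of the fibre dimensions of $I^j\cF/I^{j+1}\cF$ at $z$. We prove the first claim by induction on the pair $(k,\sum_\lambda\ell_\lambda(\cF))$.

Choose $\lambda$ with $k$ parts in the support, and put $W:=\cF_z/\fm\cF_z\neq0$. A point $(x_i)\in X^k_\circ$ together with frames at the $x_i$ determines the germ of an affine embedding that sends $z_i$ to $x_i$ and the standard frames to the given ones. It depends holomorphically on these data. The isomorphisms $\theta_f$ thus trivialise the pull-back of $\cF_X$ to the frame bundle of $X^k_\circ$, with fibre $W$ and compatibly with $\Gamma_\lambda$. This gives an isomorphism $\nu_\lambda^*\cF_X\cong W_X$ over $X^k_\circ$.

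The complement of $X^k_\circ$ has codimension at least two and $W_X$ is locally free. By Hartogs' theorem the isomorphism extends uniquely to a morphism $\nu_\lambda^*\cF_X\to W_X$ on $X^k$. By uniqueness, the extension commutes with $\fS_\lambda$ and with the $\theta_f$. Adjunction now yields a morphism of natural sheaves
\[
 u:\cF\to\cN(\lambda,W),
\]
which near $\Sigma_\lambda$ is the quotient map $\cF\to\cF/I\cF$. The cokernel of $u$ is supported on strata with fewer than $k$ parts. The kernel has smaller $\ell_\lambda$, and it agrees with $\cF$ near the other strata with $k$ parts. The induction hypothesis applies to both, and the first claim follows.

Now write an element of $\mathcal K_n$ as $\sum_\lambda[\cN(\lambda,W_\lambda)]$ with virtual representations $W_\lambda$. If they are not all zero, choose $W_\lambda\ne0$ with the number $k$ of parts as large as possible. The other summands vanish near $\Sigma_\lambda$. The completed stalk of $\cN(\lambda,W_\lambda)$ at $z$ is the tensor product of $W_\lambda$ with the ring of formal functions on $(\C^2)^k$ at $(z_1,\dots,z_k)$. So the local character of type $\lambda$ is the graded character of $W_\lambda$ times an invertible series, and it does not vanish.
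\end{proof}

\subsection{The direct image of the elliptic bundle}

Let $W_b$ be the graded super representation of $\GL_2$ whose part of $q$-degree $j$ is the part of $q$-degree $bj$ of $\cE(\C^2)$. Its character is $\UU_b\varphi$. For a partition $\lambda$ let $\Gamma_\lambda$ act on $W_\lambda:=W_{\lambda_1}\otimes\dots\otimes W_{\lambda_k}$, with Koszul signs. The class of a super sheaf is that of its even part minus that of its odd part.

\begin{prop}\label{prop:class}
In $\mathcal K_n[y^{\pm1}][[q]]$ we have
\[
 [\cF_n]=\sum_{\lambda\vdash n}[\cN(\lambda,W_\lambda)].
\]
\end{prop}

\begin{proof}
Put $\cF'_n:=\bigoplus_{\lambda\vdash n}\cN(\lambda,W_\lambda)$. By Proposition~\ref{prop:local} it suffices to compare local characters.

Both families factorise. That is, if $X=X_1\sqcup\dots\sqcup X_k$, the restriction of $\cF_n$ to $\prod X_i^{(n_i)}$ is $\cF_{n_1}\boxtimes\dots\boxtimes\cF_{n_k}$, compatibly with affine maps of the $X_i$ and with their permutations. The same holds for $\cF'_n$. For $\cF_n$ this follows from the multiplicativity of $\cE$ and the K\"unneth formula. For $\cF'_n$, consider the product of sheaves on $\bigsqcup_nX^{(n)}$ given by push-forward under addition of cycles. For this product $\bigoplus_n\cF'_n$ is the symmetric algebra on $\bigoplus_b\cN((b),W_b)$, and symmetric algebras turn direct sums into tensor products.

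Apply this to small discs around the points $z_i$. For either family, the completed stalk at a cycle of type $\lambda$ is the completed tensor product of the stalks at the cycles $\lambda_i[z_i]$, and $\Gamma_\lambda$ acts in the standard way. The trace of $\gamma\in\Gamma_\lambda$ is then a product over the cycles of the underlying permutation. A cycle of length $a$ that permutes parts of size $b$ contributes the local character of type $(b)$, evaluated at the product of the $\GL_2$-components along the cycle, with $t,y,q$ raised to the $a$-th power. So we only have to show that $c_{(n)}(\cF_n)=c_{(n)}(\cF'_n)$ for all $n$.

The variety $(\C^2)^{(n)}$ is an affine cone with vertex $n[0]$, and both sheaves on it are algebraic and $\GL_2$-equivariant. Hence their local characters at the vertex are the characters of their modules of algebraic sections, with $\alpha_j$ replaced by $t\alpha_j$. For $\cF_n$ this character is $\Ell((\C^2)^{[n]})$. The sections of $\bigoplus_np^n\cF'_n$ form the algebra
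\[
 \Sym\Bigl(\bigoplus_{b\ge1}p^b\,W_b\otimes\cO(\C^2)\Bigr).
\]
By \eqref{eq:sym} its character is the right hand side of Theorem~\ref{thm:waelder}. The two characters therefore agree.
\end{proof}

\section{Elliptic genera of generalised Kummer varieties}

\subsection{Natural automorphisms}

Let $A$ be a complex torus of dimension two and $n\geq1$. Let $s:A^{(n)}\to A$ be the sum map. The map $s\rho:A^{[n]}\to A$ is a submersion, and its fibre over $0$ is the generalised Kummer variety $\Km$ of Beauville \cite{Bea}.

Let $h$ be a group automorphism of $A$ and $t_x$ the translation by an $n$-torsion point $x\in A[n]$. Then $g=t_x\circ h$ satisfies $s\circ g^{(n)}=h\circ s$, so it acts on $\Km$. These are the \emph{natural} automorphisms. For $n\ge3$ they are exactly the automorphisms that preserve the exceptional divisor of $\rho$ on $\Km$ \cite[Theorem 3.1]{BNS}.

Fix such a $g$, and let $\alpha_j$ and $\beta_j=\bar\alpha_j$ be its eigenvalues as in Example~\ref{ex:torus}. Let $\cO_0$ be the structure sheaf of the origin of $A$. As $Ls^*\cO_0$ is a perfect complex on which $g$ acts,
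\[
 \tau_g(\cF):=\tr\bigl(g\mid H^*(A^{(n)},\cF_A\otimes^LLs^*\cO_0)\bigr)
\]
defines a homomorphism on $\mathcal K_n$. We evaluate it on both sides of Proposition~\ref{prop:class}.

\begin{lem}\label{lem:left}
We have $\tau_g(\cF_n)=\varphi\cdot\Ell(\Km,g)$.
\end{lem}

\begin{proof}
Since $s\rho$ is a submersion, $L(s\rho)^*\cO_0=\cO_{\Km}$. By the projection formula, $\tau_g(\cF_n)$ is the trace of $g$ on the cohomology of $\cE(\cT_{A^{[n]}})|_{\Km}$. The normal bundle of $\Km$ is trivial with fibre $T_0A$, on which $g$ acts through $h$. So the restricted bundle has an invariant filtration with associated graded bundle $\cE(\cT_{\Km})\otimes\cE(T_0A)$.
\end{proof}

For a partition $\lambda$ with $k\geq1$ parts, let $d(\lambda)$ be the greatest common divisor of the parts. Let $Q_\lambda$ be the kernel of the linear form $(\lambda_1,\dots,\lambda_k):\Z^k\to\Z$. Put $H:=H^1(A,\cO_A)$, and let $P_\lambda$ be the character of $\GL(T_0A)\times\GL(H)$ on
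\[
 \bigl(W_\lambda\otimes\ext^*(H\otimes Q_\lambda^*)\bigr)^{\fS_\lambda}.
\]
It is an element of $\Z[\alpha_j^{\pm1},\beta_j,y^{\pm1}][[q]]$, with $\alpha_j$ and $\beta_j$ independent variables.

\begin{lem}\label{lem:right}
At the eigenvalues of $g$ we have
\[
 \tau_g(\cN(\lambda,W_\lambda))=P_\lambda\sum_\chi\chi(x),
\]
where $\chi$ runs over the characters of $A[n]$ with $\chi\circ h=\chi$ and $\ord\chi\mid d(\lambda)$.
\end{lem}

\begin{proof}
Write $d=d(\lambda)$. The map $s\nu_\lambda:A^k\to A$ is a surjective homomorphism. Let $K_\lambda$ be its kernel. The bundle $(W_\lambda)_A$ is trivial, so by the projection formula the left hand side is the trace of $g$ on
\[
 \bigl(W_\lambda\otimes H^*(K_\lambda,\cO)\bigr)^{\fS_\lambda}.
\]

The homomorphism $(x_i)\mapsto\sum(\lambda_i/d)x_i$ maps $K_\lambda$ onto $A[d]$. Its kernel is the torus $A\otimes Q_\lambda$, and translations of a torus act trivially on the cohomology of its structure sheaf. Hence there is a canonical isomorphism
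\[
 H^*(K_\lambda,\cO)=\C[A[d]]\otimes\ext^*(H\otimes Q_\lambda^*).
\]
The group $\fS_\lambda$ acts trivially on $A[d]$. The automorphism $g$ acts on $A[d]$ by $w\mapsto h(w)+(n/d)x$, and on the exterior algebra through $H$. So the trace is $P_\lambda$ times the number of fixed points of this affine map.

Multiplication by $n/d$ identifies that map with $w\mapsto h(w)+x$ on $A[n]/dA[n]$. The number of its fixed points is its trace on the space of functions. Computing this trace in the basis of characters gives the stated sum.
\end{proof}

For $m\ge1$ we define
\begin{equation}\label{eq:G}
 G_m:=\sum_{\substack{a,b\ge1\\ m\mid b}}\frac{p^{ab}}{a}
 \Bigl(\prod_{j=1}^2(1+\beta_j+\dots+\beta_j^{a-1})\Bigr)\Psi_a\UU_b\varphi .
\end{equation}

\begin{lem}\label{lem:sum}
With $\alpha_j$ and $\beta_j$ independent variables,
\[
 \sum_{\lambda:\ m\mid d(\lambda)}P_\lambda\,p^{|\lambda|}=\frac{\exp(\delta G_m)-1}{\delta}.
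\]
\end{lem}

\begin{proof}
As a representation of $\fS_\lambda$, the space $\C^k$ is the sum of $Q_\lambda^*\otimes\C$ and a trivial line. Hence $\ext^*H\otimes\ext^*(H\otimes Q_\lambda^*)\cong(\ext^*H)^{\otimes k}$, with $\fS_\lambda$ acting trivially on the first factor on the left. The character of $\ext^*H$ is $\delta$. If $\lambda$ has $m_b$ parts equal to $b$, it follows that $\delta P_\lambda$ is the character of $\bigotimes_b\Sym^{m_b}(W_b\otimes\ext^*H)$.

Therefore $1+\delta\sum_{m\mid d(\lambda)}P_\lambda p^{|\lambda|}$ is the character of $\Sym\bigl(\bigoplus_{m\mid b}p^bW_b\otimes\ext^*H\bigr)$. By \eqref{eq:sym} this equals
\[
 \exp\sum_{a\ge1,\ m\mid b}\frac{p^{ab}}a\Psi_a(\delta\,\UU_b\varphi)=\exp(\delta G_m).
\]
Finally, $\delta$ is not a zero divisor as long as the $\beta_j$ are variables.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $A$ be a complex torus of dimension two, $n\ge1$, and $g=t_x\circ h$ a natural automorphism of $\Km$. Let $\alpha_1,\alpha_2$ be the eigenvalues of $h$ on $H^0(A,\Omega^1_A)$ and $\beta_j=\bar\alpha_j$. Then
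\begin{equation}\label{eq:main}
 \Ell(\Km,g)=\varphi^{-1}\sum_{\chi}\chi(x)\,[p^n]\,\frac{\exp(\delta G_{\ord\chi})-1}{\delta},
\end{equation}
where $\chi$ runs over the characters of $A[n]$ with $\chi\circ h=\chi$.
\end{thm}

\begin{proof}
Apply $\tau_g$ to Proposition~\ref{prop:class}. By Lemmas~\ref{lem:left} and~\ref{lem:right},
\[
 \varphi\cdot\Ell(\Km,g)=\sum_{\chi\circ h=\chi}\chi(x)\sum_{\lambda\vdash n,\ \ord\chi\mid d(\lambda)}P_\lambda .
\]
The inner sum is given by Lemma~\ref{lem:sum}, both sides of which can be specialised to any values of the $\beta_j$.
\end{proof}

Already for translations the theorem refines \eqref{eq:NW}: each term of the Hecke operator carries its own permutation representation.

\begin{cor}\label{cor:transl}
For $x\in A[n]$ we have
\[
 \Ell(\Km,t_x)=n^4\psi^{-2}\sum_{ab=n,\ ax=0}a^{-3}\,\Psi_a\UU_b\psi^2 .
\]
For $x=0$ this is \eqref{eq:NW}.
\end{cor}

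\begin{proof}
Here $\delta=0$, $\varphi=\psi^2$ and $[p^n]G_m=\sum_{ab=n,\,m\mid b}a\,\Psi_a\UU_b\psi^2$. For $ab=n$, the sum of $\chi(x)$ over all $\chi$ with $\chi^b=1$ is $b^4$ if $x\in bA[n]=A[a]$, and zero otherwise. Now use $ab^4=n^4a^{-3}$ and \eqref{eq:hecke}.
\end{proof}

\begin{rmk}
At $y=1$ we have $\varphi=(1-\alpha_1)(1-\alpha_2)$, and \eqref{eq:main} computes the topological Lefschetz number. For $x=0$, multiplying by $\delta\varphi$ gives the formula of \cite[\S3.2]{BNS}. The weights $\chi(x)$, which do not appear there, are needed for $x\ne0$. For instance, a non-trivial translation of $A^{[[3]]}$ has Lefschetz number $27$, while the Euler number is $108$.
\end{rmk}

\subsection{Values in a line bundle}

From now on $n\ge3$. A manifold \emph{of Kummer type} is a compact K\"ahler deformation of $\Km$. We write $\langle\ ,\ \rangle$ for the Beauville--Bogomolov form and $w^2$ for $\langle w,w\rangle$. On $H^2(A,\Z)\subset H^2(\Km,\Z)$ it restricts to the intersection form.

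\begin{thm}\label{thm:line}
Let $L$ be a line bundle on a manifold $X$ of Kummer type of dimension $2(n-1)$, and let $c=\frac12\langle c_1(L),c_1(L)\rangle$. Then
\[
 \Ell(X;L)=n^2\psi^{-2}\,[p^n]\,\frac{\exp(cG)-1}{c},\qquad
 G:=\sum_{k\ge1}k^2\bigl(\psi^2|_{-2}V(k)\bigr)p^k .
\]
\end{thm}

\begin{proof}
By the Riemann--Roch theorem and the Fujiki relations \cite[1.11]{Huy}, each coefficient of $\Ell(X;L)$ is a polynomial in $c$ that depends only on $n$. So it suffices to treat one pair $(X,L)$ for each integer $c\ge1$.

Choose an abelian surface $A$ with a line bundle $M$ such that $M^2=2c$. Let $M^{(n)}$ be the descent of $M^{\boxtimes n}$ to $A^{(n)}$, and let $L$ be the restriction of $\rho^*M^{(n)}$ to $\Km$. Apply $\chi(A^{(n)},-\otimes M^{(n)})$ to Proposition~\ref{prop:class}. We have $\nu_\lambda^*M^{(n)}=\boxtimes_iM^{\lambda_i}$ and $\chi(M^b)=b^2c$. So \eqref{eq:sym} and \eqref{eq:hecke} give
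\[
 \sum_{n\ge0}\Ell(A^{[n]};\rho^*M^{(n)})p^n
 =\exp\sum_{a,b\ge1}\frac{p^{ab}}a\,b^2c\,\Psi_a\UU_b\psi^2=\exp(cG).
\]
(This is also a case of \cite[Theorem 1.1]{Got}.)

As in \cite{BN}, we now use the unramified covering $A\times\Km\to A^{[n]}$ of degree $n^4$ given by translation. Since $H^1(\Km,\Q)=0$, the pull-back of $\rho^*M^{(n)}$ has the same first Chern class as $M^n\boxtimes L$. Hence
\[
 n^4\,[p^n]\exp(cG)=n^2c\,\psi^2\cdot\Ell(\Km;L),
\]
which is the claim.
\end{proof}

\section{Symplectic automorphisms of manifolds of Kummer type}

Let $g$ be a symplectic automorphism of finite order of a manifold $X$ of Kummer type. The lattice $H^2(X,\Z)$ has signature $(3,4)$. The real and imaginary parts of the symplectic form, together with an invariant K\"ahler class, span a positive three-space fixed by $g$. We call $(X,g)$ \emph{rigid} if the invariant lattice $H^2(X,\Z)^g$ is positive definite. A pair is not rigid if, for example, $g$ acts trivially on $H^2$ or preserves a Lagrangian fibration.

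We show that Theorem~\ref{thm:main} covers all pairs that are not rigid. The strategy is that of Mongardi \cite{MonNat} for $K3^{[n]}$ type. Wall divisors are used in \cite{FWZ} to control the action on the discriminant group for $K3^{[n]}$ type, and finite symplectic birational actions on Kummer type are studied in \cite{DMMN}.

\subsection{Monodromy and walls}

Let $U$ be the hyperbolic plane and $\Lambda\cong U^{\oplus4}$ the Mukai lattice of an abelian surface $A_0$. Put $v=(1,0,-n)$ and $e_0=(0,0,-1)$, so that $v^2=2n$, $e_0^2=0$ and $\langle e_0,v\rangle=1$. Then
\[
 H^2(A_0^{[[n]]},\Z)=v^\perp=H^2(A_0,\Z)\oplus\Z\varepsilon_0,
\]
where $\varepsilon_0=v-2ne_0$ is half the class of the exceptional divisor. We identify $H^2(X,\Z)$ with $v^\perp$ by a parallel transport, and we use the following known facts.

\begin{itemize}
\item[(M)] The monodromy group consists of the isometries of $v^\perp$ that preserve the orientation of positive three-spaces and extend to isometries of $\Lambda$ of determinant one with $v\mapsto\pm v$ \cite[Theorem 1.4]{MarMon}, \cite{MonMon}. In particular it contains the reflection in $\varepsilon_0$.
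\item[(W)] A primitive class $D$ of type $(1,1)$ with $D^2<0$ is a wall divisor if and only if the saturation of $\Z v+\Z D$ in $\Lambda$ contains a vector $b$ with
\[
 0\le b^2<\langle b,v\rangle\le(v^2+b^2)/2 .
\]
The K\"ahler cone is a connected component of the complement, in the positive cone, of the hyperplanes orthogonal to wall divisors \cite{Yos,MonCone,KLM}.
\item[(T)] A parallel transport Hodge isometry that sends a K\"ahler class to a K\"ahler class is induced by an isomorphism \cite[Theorem 1.3]{MarTor}.
\end{itemize}

By (M), $g$ extends to $\tilde g\in\mathrm{SO}(\Lambda)$. Let $T\subset\Lambda$ be the invariant lattice of $\tilde g$. Let $S$ be the orthogonal complement of $H^2(X,\Z)^g$ in $H^2(X,\Z)$, and let $r$ be its rank. The lattice $S$ is negative definite, of type $(1,1)$ and orthogonal to a K\"ahler class, so it contains no wall divisor. The pair is rigid exactly when $r=4$.

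\begin{lem}\label{lem:lattice}
If $r\le3$, then $r\in\{0,2\}$, $v\in T$, and there is an isotropic vector $e\in T$ with $\langle e,v\rangle=1$. Moreover $H^2(X,\Z)^g$ contains a copy of $U$.
\end{lem}

\begin{proof}
Let $S'$ be the saturation of $S\oplus\Z v$ in $\Lambda$, and $P$ its orthogonal projection to $S\otimes\Q$. We claim that
\begin{equation}\label{eq:min}
 w^2\le-2\qquad\text{for all }w\in P\setminus\{0\}.
\end{equation}
Otherwise there is $b=tv+w\in S'$ with $-2<w^2<0$. Replacing $b$ by $\pm b+jv$, we may assume $0\le t\le\frac12$. The even integer $b^2=2nt^2+w^2$ exceeds $-2$, so $b^2\ge0$ and $t>0$. Then $b^2<2nt=\langle b,v\rangle\le n$. By (W), a multiple of $w$ is a wall divisor in $S$, a contradiction.

The dual lattice of $T^\perp$ is the projection of the unimodular lattice $\Lambda$, so $1-\tilde g$ maps it into $T^\perp$. Consequently
\begin{equation}\label{eq:disc}
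 |\disc T^\perp|\le|\det(1-\tilde g\mid T^\perp)|\le2^{\operatorname{rk}T^\perp}.
\end{equation}

The determinant of $g$ on $v^\perp$ is $(-1)^r$, so $\tilde gv=(-1)^rv$. Suppose that $r$ is odd. Then $T^\perp=S'$, and \eqref{eq:disc} gives $|\disc P|=|\disc S'|/2n\le2^r/3$. For $r=1$ this contradicts \eqref{eq:min}. For $r=3$, Hermite's bound $\gamma_3^3=2$ provides a non-zero $w\in P$ with $|w^2|\le(16/3)^{1/3}<2$, which also contradicts \eqref{eq:min}.

So $r$ is even, $v\in T$ and $T^\perp=S$. If $r=0$, then $T=\Lambda$. If $r=2$, then $S(-1)$ is an even positive definite lattice of discriminant at most $4$, hence $A_2$ or $A_1\oplus A_1$. In this case $T\cong U^{\oplus2}\oplus S(-1)$ by Nikulin's uniqueness theorem \cite[Corollary 1.13.3]{Nik}.

Write $\langle v,T\rangle=d\Z$. If $d>1$, then $r=2$ and $v/d\in T^*\setminus T$. So $v/d+w\in\Lambda$ for some $w\in S^*\setminus S$, which we may change by elements of $S$. Every class of $S^*/S$ has a representative with $w^2\ge-1$, and this contradicts \eqref{eq:min}. Hence $d=1$. By Eichler's criterion \cite[Proposition 3.3]{GHS}, an isometry of $T$ takes $v$ to $f+ne$, where $e,f$ is the standard basis of the first summand $U$. This proves the lemma, the second summand $U$ being orthogonal to $v$.
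\end{proof}

\subsection{Deformation to a natural automorphism}

\begin{prop}\label{prop:deform}
The pair $(X,g)$ is deformation equivalent to a generalised Kummer variety with a natural automorphism if and only if it is not rigid.
\end{prop}

\begin{proof}
A natural automorphism fixes the exceptional class, which has negative square. So the condition is necessary.

Conversely, assume $r\le3$ and put $N:=H^2(X,\Z)^g$. Call $\varepsilon\in N$ \emph{admissible} if $\varepsilon=v-2ne$ with $e\in T$ isotropic and $\langle e,v\rangle=1$. By Lemma~\ref{lem:lattice} there is an admissible class $\varepsilon_1$.

We first deform $(X,g)$ so that an admissible class is of type $(1,1)$. Let $\Pi\subset N_\R$ be the positive plane spanned by the real and imaginary parts of the symplectic form. Its orthogonal complement in $N_\R$ is indefinite, so it contains an isotropic line $\R u_0$. As $N$ contains $U$, this line is a limit of lines $\R u$ with $u\in N$ isotropic and $\langle u,\varepsilon_1\rangle\ne0$. For such a $u$ choose $a\in N\cap u^\perp$ with $a^2\ne0$. The Eichler transvections
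\[
 E_j(w)=w+j\langle w,u\rangle a-j\langle w,a\rangle u-\tfrac12j^2a^2\langle w,u\rangle u\qquad(j\in\Z)
\]
are isometries of $\Lambda$ that fix $v$ and preserve $T$. So the classes $E_j(\varepsilon_1)$ are admissible, and the lines they span converge to $\R u$. It follows that there are admissible classes $\varepsilon$ for which $\varepsilon^\perp\subset N_\R$ contains positive planes arbitrarily close to $\Pi$.

The automorphism $g$ extends over its fixed locus in the universal deformation space of $X$. By the local Torelli theorem, this locus is a neighbourhood of $\Pi$ in the period domain of $N$. After a small deformation we may thus assume that the period is a very general point of the period domain of $N\cap\varepsilon^\perp$, for some admissible $\varepsilon=v-2ne$. Then the rational classes of type $(1,1)$ are spanned by $S$ and $\varepsilon$.

The vectors $v$ and $e$ span a copy of $U$, whose complement is $U^{\oplus3}$. So some isometry of $\Lambda$ fixes $v$ and sends $e$ to $e_0$. After composing with an isometry of $U^{\oplus3}$, it is a monodromy operator by (M). We may therefore assume $\varepsilon=\varepsilon_0$. The period then lies in $H^2(A_0,\C)$, and it is the period of a torus $A$ obtained by deforming $A_0$ \cite{Shi}. This gives a parallel transport Hodge isometry
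\[
 F:H^2(X,\Z)\to H^2(\Km,\Z)=H^2(A,\Z)\oplus\Z\varepsilon .
\]

Let $\kappa$ be an invariant K\"ahler class on $X$, and write $F(\kappa)=\omega+t\varepsilon$. Then $\omega$ is orthogonal to $S$. It lies in the positive cone of the torus $A$, so it is a K\"ahler class on $A$. By (W) with $b=e$, the class $\varepsilon$ is a wall divisor, so $t\ne0$. Composing $F$ with the reflection in $\varepsilon$ if necessary, we may assume $t<0$.

Every wall divisor has the form $w+k\varepsilon$ with $w\in S\otimes\Q$, and $k\ne0$ because $S$ contains none. Its product with $\omega+t'\varepsilon$ is $-2nkt'$. So the segment of classes $\omega+t'\varepsilon$ with $t\le t'<0$, which lies in the positive cone, meets no wall. For $t'$ close to $0$ these classes are K\"ahler on $\Km$. Hence $F(\kappa)$ is a K\"ahler class, and by (T) the isometry $F$ comes from an isomorphism $X\cong\Km$.

Under this isomorphism $g$ fixes the class of the exceptional divisor. That divisor is the only effective one in its class, so $g$ preserves it. By \cite[Theorem 3.1]{BNS}, $g$ is natural.
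\end{proof}

To state the resulting formulas, let $q=e^{2\pi i\tau}$, $y=e^{2\pi iz}$ and
\[
 \vartheta(z)=2q^{1/8}\sin(\pi z)\prod_{k\ge1}(1-q^k)(1-q^ky)(1-q^ky^{-1}).
\]
For an integer $l\ge2$ put $\phi_a:=0$ if $l\mid a$, and otherwise
\[
 \phi_a:=16\sin^4(\pi a/l)\,\frac{\vartheta(z+a/l)\,\vartheta(z-a/l)}{\vartheta(a/l)\,\vartheta(-a/l)}.
\]
Finally, set
\[
 Z_m:=\exp\sum_{a\ge1,\ m\mid b}\frac{p^{ab}}a\Psi_a\UU_b\phi_a .
\]

\begin{thm}\label{thm:sympl}
Let $X$ be of Kummer type of dimension $2(n-1)\ge4$, and let $g$ be a symplectic automorphism of finite order such that $H^2(X,\Z)^g$ is indefinite. Then $(X,g)$ deforms to a pair $(\Km,t_x\circ h)$, where $h$ has order $l\in\{1,2,3,4,6\}$. If $l=1$, then $\Ell(X,g)$ is given by Corollary~\ref{cor:transl}. If $l>1$, then
\[
 \Ell(X,g)=\phi_1^{-1}\,[p^n]\,(Z_1+\mu Z_m),
\]
with $m$ and $\mu$ as follows.
\[
\begin{array}{l|cccc}
 l&2&3&4&6\\ \hline
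 m&2&3&2&1\\
 \mu\text{ if }x\in(1-h)A[n]&15&8&3&0\\
 \mu\text{ otherwise}&-1&-1&-1&
\end{array}
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:deform} and deformation invariance we may assume $X=\Km$ and $g=t_x\circ h$. As $g$ is symplectic and of finite order, $h$ has finite order $l$ and eigenvalues $\zeta^{\pm1}$, where $\zeta$ is a primitive $l$-th root of unity. Its trace $2(\zeta+\zeta^{-1})$ on $H_1(A,\Z)$ is an integer, so $l\in\{1,2,3,4,6\}$.

Let $l>1$. Then we may take $\zeta=e^{2\pi i/l}$, and we have $\delta\neq0$. By Example~\ref{ex:torus} and the product formula for $\vartheta$ we have $\Ell(A,h^a)=\phi_a$. So $\delta\varphi=\phi_1$ and $\exp(\delta G_m)=Z_m$.

The invariant characters of $A[n]$ are the characters of $C\otimes\Z/n$, where $C$ is the cokernel of $1-h$ on $H_1(A,\Z)$. For $l=2,3,4,6$ the group $C$ is $(\Z/2)^4$, $(\Z/3)^2$, $(\Z/2)^2$ and $0$ respectively. If $m\mid n$, all non-trivial invariant characters have order $m$, and the sum of their values at $x$ is $\mu$. If $m\nmid n$, there are none, and $[p^n]Z_m=0$. The formula now follows from Theorem~\ref{thm:main}.
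\end{proof}

\begin{rmk}
The complete statement would be a formula for all symplectic automorphisms of finite order. By Proposition~\ref{prop:deform}, the rigid pairs are exactly those which no deformation can reduce to Theorem~\ref{thm:main}. We have not determined their elliptic genera.
\end{rmk}

\end{document}
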